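# Homogenization of nonlinear Fokker–Planck equations in time-dependent random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove almost sure homogenization for the nonlinear Fokker–Planck equation
$$\partial_tu^\varepsilon=\sum_{i,j=1}^dD^2_{ij}\big(A_{ij}(t/\varepsilon^2,x/\varepsilon,u^\varepsilon,\omega)\big)\quad\text{in }(0,\infty)\times\mathbb R^d,$$
where the matrix $A$ is stationary and ergodic in space-time and $\partial_uA$ is uniformly elliptic. No mixing, no continuity in time and no preparation of the initial data are required, and the limiting initial law is arbitrary. We construct the stationary solutions of every mean and show that they describe the oscillations of $u^\varepsilon$ in $L^1_{\rm loc}$. A quenched invariance principle for the associated McKean–Vlasov SDE follows.

## 1 The problem

This paper concerns the limit $\varepsilon\to0$ in the Cauchy problem
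$$\partial_tu^\varepsilon=D^2:A(t/\varepsilon^2,x/\varepsilon,u^\varepsilon,\omega)\ \text{ in }(0,\infty)\times\mathbb R^d,\qquad u^\varepsilon(0,\cdot)=u_0^\varepsilon, \tag{1.1}$$
where $d\ge1$, $D^2:F=\sum_{i,j}D^2_{ij}F_{ij}$, and $u^\varepsilon_0$ is a probability density. The parameter $\omega$ lies in a standard Borel probability space $(\Omega,\mathcal F,\mathbb P)$. We write
$$A(t,x,r,\omega)=\int_0^ra(t,x,s,\omega)\,ds,$$
with $a$ measurable and symmetric matrix valued, and make the following hypotheses.

- **(H1)** There is a jointly measurable, measure preserving, ergodic action $(\tau_{t,x})$ of $\mathbb R^{1+d}$ on $\Omega$ such that $a(t,x,r,\omega)=a(0,0,r,\tau_{t,x}\omega)$.
- **(H2)** $\nu I\le a\le\nu^{-1}I$ for a constant $\nu\in(0,1]$.
- **(H3)** For all $t,\omega$, the map $(x,r)\mapsto a(t,x,r,\omega)$ is $C^1$, and $|\nabla_{x,r}a|\le K$ for a constant $K$.

Equation (1.1) describes particles whose mobility depends on their local density and on a medium that fluctuates in space and time. A single particle solves the McKean–Vlasov SDE of Nemytskii type
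$$dX^\varepsilon_t=\sqrt{2g^\varepsilon(t,X^\varepsilon_t)}\,dW_t,\qquad \mathcal L(X^\varepsilon_t)=u^\varepsilon(t,x)\,dx, \tag{1.2}$$
where $g^\varepsilon(t,x)=\int_0^1a(t/\varepsilon^2,x/\varepsilon,\theta u^\varepsilon(t,x),\omega)\,d\theta$, so that $g^\varepsilon u^\varepsilon=A(t/\varepsilon^2,x/\varepsilon,u^\varepsilon,\omega)$.

When $A$ is linear in $r$, homogenization goes back to Papanicolaou and Varadhan [19]. For time-dependent balanced environments on the lattice, the invariance principle is proved in [9] and a local limit theorem in [8]. A quantitative theory for static media is given in [2].

In the nonlinear case, the results known to us concern the scalar, time-independent equation $\partial_tu=\Delta f(x/\varepsilon,u)$. It was homogenized in ergodic algebras by Ambrosio, Frid and Silva [1] and by Frid and Silva [14]. Patrizi [20] treated general stationary media, with well-prepared data and convergence in the mean. These works rely on the explicit stationary solutions defined by $f(y,m(y))=\mathrm{const}$. For multiscale McKean–Vlasov equations that depend smoothly on the law, see [6]; pointwise dependence on the density is not of that type.

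For a general matrix $A$, or one that depends on time, there is no formula for the stationary solutions, and their existence is part of the problem. Moreover, the natural energy method for the scalar equation rests on monotonicity in $H^{-1}$, which is lost for matrices. To our knowledge the homogenization of (1.1) has remained open, and we prove it under (H1)–(H3).

As in [1, 7, 20], we compare $u^\varepsilon$ with an ordered family of stationary solutions. The main new tool is a compactness property of linear Fokker–Planck equations with arbitrarily oscillating coefficients: *weak limits of solutions commute with taking positive parts*. It gives the ordering of stationary solutions, the differentiability of the effective nonlinearity, and the limits in (1.1) and (1.2).

**Notation.** We set $Q_R(t,x)=(t-R^2,t+R^2)\times B_R(x)$ and $Q_R=Q_R(0,0)$, and write $\langle z\rangle_Q$ for the average of $z$ over $Q$. Throughout,
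$$p=\frac{d+1}{d},\qquad \varrho_R(x)=(1+|x/R|^2)^{-d},\qquad L^1_\varrho=L^1(\mathbb R^d,\varrho_1dx).$$
The space $\mathcal U$ consists of the nonnegative continuous functions on $\mathbb R^{1+d}$, with locally uniform convergence. The space $W^{1,2}_q$ consists of the functions with $\varphi,\partial_t\varphi,\nabla\varphi,D^2\varphi\in L^q$. Narrow convergence is convergence against bounded continuous functions. Unless otherwise stated, $c,C>0$ depend only on $d$ and $\nu$. We usually omit $\omega$.

The results are stated in Section 2, and Section 3 contains their proofs.

## 2 The main result

We also consider the unscaled equation
$$\partial_tu=D^2:A(t,x,u,\omega). \tag{2.1}$$

**Theorem 2.1.** *Assume (H1)–(H3).*

*(i) For every $k\ge0$, equation (2.1) has a stationary solution $m_k$ with $\mathbb E\,m_k(0,0)=k$, unique up to null sets. These solutions are nondecreasing in $k$. The function*
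$$\bar A(k)=\mathbb E\,A\big(0,0,m_k(0,0)\big)$$
*is $C^1$ on $[0,\infty)$, with $\bar A(0)=0$ and $\nu I\le\bar A'\le\nu^{-1}I$.*

*(ii) For every probability measure $\mu$ on $\mathbb R^d$, there is a unique regular solution $\bar u$ of*
$$\partial_t\bar u=D^2:\bar A(\bar u),\qquad \bar u(0)=\mu. \tag{2.2}$$

*(iii) There is a set $\Omega_0$ of full probability with the following property. If $\omega\in\Omega_0$ and $u^\varepsilon_0\,dx\to\mu$ narrowly, then $u^\varepsilon(t)\,dx\to\bar u(t)$ narrowly, locally uniformly in $t\ge0$. Moreover, for every compact $I\subset(0,\infty)$ and every ball $B$,*
$$\lim_{\varepsilon\to0}\ \sup_{t\in I}\int_B\big|u^\varepsilon(t,x)-m_{\bar u(t,x)}(t/\varepsilon^2,x/\varepsilon)\big|\,dx=0. \tag{2.3}$$

Here a *solution* of (1.1) or (2.1) in an open set is a nonnegative continuous distributional solution with $\nabla u\in L^2_{\rm loc}$. For the Cauchy problem we also require $u\in C([0,\infty);L^1_\varrho)$. Such a solution exists and is unique by Lemma 3.2.

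A *stationary solution* is a measurable map $m:\Omega\to\mathcal U$ which a.s. solves (2.1) in $\mathbb R^{1+d}$ and satisfies $m(\cdot+s,\cdot+y,\omega)=m(\cdot,\cdot,\tau_{s,y}\omega)$ a.s. for each $(s,y)$. In (2.3) we use the version $m_k=\inf\{m_l:\ l\in\mathbb Q,\ l>k\}$.

A *regular solution* of (2.2) is a distributional solution which is bounded and uniformly continuous on $[s,\infty)\times\mathbb R^d$ for each $s>0$, consists of probability densities for $t>0$, and tends narrowly to $\mu$ as $t\downarrow0$.

**Remark 2.2.** The set $\Omega_0$ does not depend on the initial data. The data may therefore depend on $\omega$, oscillate, or concentrate. For linear $A$ one has $m_k=km_1$, and (2.3) with $\mu=\delta_0$ is a quenched local limit theorem in $L^1_{\rm loc}$.

For the particle we obtain the following.

**Corollary 2.3.** *Let $\omega$, $u_0^\varepsilon$ and $\mu$ be as in Theorem 2.1(iii). Then (1.2) has a weak solution for each $\varepsilon$. Any family of such solutions converges in law on $C([0,\infty);\mathbb R^d)$ to the solution of*
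$$d\bar X_t=\sqrt{2\bar g(t,\bar X_t)}\,dW_t,\qquad\mathcal L(\bar X_t)=\bar u(t),\qquad \bar g=\int_0^1\bar A'(\theta\bar u)\,d\theta,$$
*which is unique in law.*

The first step of the proof concerns linear equations. A *coefficient* on an open set $\mathcal O\subset\mathbb R^{1+d}$ is a measurable symmetric matrix field $b$ with $\nu I\le b\le\nu^{-1}I$ which, on each compact subset, is continuous in $x$ uniformly in $(t,x)$. Put $L=\partial_t+b:D^2$.

We call $w\in L^p_{\rm loc}(\mathcal O)$ an *adjoint solution* if $\int wL\psi=0$ for all $\psi\in C_c^\infty(\mathcal O)$. We call $0\le z\in L^p_{\rm loc}(\mathcal O)$ an *adjoint subsolution* if $\int zL\psi\ge0$ for all such $\psi\ge0$, that is, if $\partial_tz\le D^2:(bz)$. By mollification, compactly supported test functions in $W^{1,2}_{d+1}$ are allowed in both definitions.

**Proposition 2.4.** *Let $b_j$ be coefficients on $\mathcal O$, with no common modulus of continuity assumed. Let $w_j$ be adjoint solutions and $z_j$ adjoint subsolutions for $b_j$. Suppose that $|w_j|\le z_j$ and that $(z_j)$ is bounded in $L^1_{\rm loc}$.*

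*Then $(z_j)$ is bounded in $L^p_{\rm loc}$. If $w_j\to w$ in distributions, then*
$$(w_j)_\pm\rightharpoonup w_\pm\quad\text{weakly in }L^p_{\rm loc}(\mathcal O). \tag{2.4}$$
*If in addition $b_jw_j\rightharpoonup F$, then*
$$|F|\le C|w|,\qquad b_j(w_j)_\pm\rightharpoonup\pm1_{\{\pm w>0\}}F. \tag{2.5}$$

## 3 Proofs

We begin with the classical results on the backward equation that we need. Suppose that $b$ is defined on $\mathbb R^{1+d}$ and is uniformly continuous in $x$, uniformly in $t$. Any coefficient can be put in this form without changing it near a given compact set, by taking $\chi b+(1-\chi)I$ with a cutoff $\chi$.

Let $f$ be bounded, measurable and supported in $\overline{Q_1}$, and let $q=2d+4$. By [17, Theorem 2.1], there is a unique $\varphi\in W^{1,2}_q((-4,4)\times\mathbb R^d)$ with
$$L\varphi=-f,\qquad \varphi=0\ \text{ for }t\ge1. \tag{3.1}$$
Its gradient is bounded, since $q>d+2$. By the Itô–Krylov formula, $\varphi(s,x)=E_{s,x}\int_s^\infty f(t,X_t)\,dt$, where $X$ is the diffusion generated by $b:D^2$. In particular $\varphi\ge0$ if $f\ge0$. On $(-4,4)\times\mathbb R^d$ we have
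$$\|\varphi\|_\infty\le C\|f\|_{L^{d+1}},\qquad |\varphi(t,x)|\le Ce^{-c|x|^2}\|f\|_\infty,\qquad \|\varphi\|_{C^\gamma}\le C\|f\|_\infty, \tag{3.2}$$
with $\gamma=\gamma(d,\nu)>0$. These are Krylov's estimate [16, Chapter 2], the exponential martingale inequality, and the Krylov–Safonov estimate [18]. Their constants do not depend on the modulus of continuity of $b$.

**Lemma 3.1.** *Let $z$ be an adjoint subsolution in $\mathcal O$ and let $\varphi$ solve (3.1) with $f\ge0$. Let $\zeta\in C_c^\infty(\mathcal O\cap\{|t|<4\})$, $0\le\zeta\le1$, and suppose that $\varphi\le M$ on $\operatorname{supp}\zeta$. Then*
$$\int z\zeta^2\big(Mf+|\nabla\varphi|^2\big)\le CM^2\big(\|\partial_t\zeta\|_\infty+\|D^2\zeta\|_\infty+\|\nabla\zeta\|^2_\infty\big)\int_{\operatorname{supp}\zeta}z. \tag{3.3}$$
*Consequently, for concentric cylinders with $\overline{Q_R}\subset\mathcal O$ and $\frac12\le\theta<\theta'\le1$,*
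$$\langle z^p\rangle_{Q_{\theta R}}^{1/p}\le C(\theta'-\theta)^{-2}\langle z\rangle_{Q_{\theta'R}}. \tag{3.4}$$

Inequality (3.4) is a form of the reverse Hölder inequality for adjoint solutions of [11, 12].

**Proof.** Let $\Psi(s)=2Ms-s^2/2$. On $[0,M]$ we have $0\le\Psi\le2M^2$ and $M\le\Psi'\le2M$. Moreover,
$$L\big(\zeta^2\Psi(\varphi)\big)=-\zeta^2\big(\Psi'(\varphi)f+b\nabla\varphi\cdot\nabla\varphi\big)+4\zeta\Psi'(\varphi)\,b\nabla\zeta\cdot\nabla\varphi+\Psi(\varphi)L\zeta^2.$$
The integral of this expression against $z$ is nonnegative. Young's inequality gives (3.3).

For (3.4), rescale to $R=1$. Take $f\ge0$ supported in $\overline{Q_\theta}$, a cutoff $\zeta$ equal to $1$ on $Q_\theta$ and supported in $Q_{\theta'}$, and $M=C\|f\|_{L^{d+1}}$. Then
$$\int zf\le C(\theta'-\theta)^{-2}\|f\|_{L^{d+1}}\int_{Q_{\theta'}}z,$$
and (3.4) follows by duality. $\square$

**Proof of Proposition 2.4.** The $L^p_{\rm loc}$ bound follows from (3.4). Along a subsequence, $(w_j)_\pm\rightharpoonup P_\pm$ and $z_j\rightharpoonup z$, with $P_+-P_-=w$. We claim that
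$$P_+=0\quad\text{a.e. on }\{w\le0\}. \tag{3.5}$$

Take a Lebesgue point of $P_+$, $w_+$ and $z$, with respect to parabolic cylinders, at which $w\le0$. Move it to the origin and fix $N\ge4$. After the rescaling $(t,x)\mapsto(R^2t,Rx)$ with $R$ small, the closure of $\mathcal Q=(-4,4)\times B_{N+2}$ lies in the domain.

Let $\varphi_j$ solve (3.1) for $b_j$, with $f_j=1_{Q_1\cap\{w_j>0\}}$. Choose a smooth nondecreasing $\chi(t)$, equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. Choose $0\le\xi\in C_c^\infty(B_{N+1})$, equal to $1$ on $B_N$, with $C^2$ norm at most $C$. Testing the equation for $w_j$ with $\chi\xi\varphi_j$ gives
$$\int_{Q_1}(w_j)_+=\int w_j\varphi_j\chi'\xi+\int w_j\chi\big(\varphi_j\,b_j:D^2\xi+2b_j\nabla\xi\cdot\nabla\varphi_j\big). \tag{3.6}$$

The last integrand is supported in $D=[-2,1]\times(\overline{B_{N+1}}\setminus B_N)$. Apply (3.3) with a cutoff equal to $1$ on $D$ and supported in $(-3,2)\times(B_{N+2}\setminus B_{N-1})$. By (3.2) we may take $M=Ce^{-cN^2}$. Together with $|w_j|\le z_j$ and the Cauchy–Schwarz inequality, this bounds the last integral in (3.6) by $Ce^{-cN^2}\int_{\mathcal Q}z_j$.

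By (3.2), a subsequence of $\varphi_j$ converges uniformly on $\mathcal Q$ to a function with values in $[0,C]$. Hence (3.6) yields
$$\int_{Q_1}P_+\le C\int_{\mathcal Q}w_++Ce^{-cN^2}\int_{\mathcal Q}z.$$
Undo the scaling and let $R\to0$. Since $w_+(0)=0$, we obtain $P_+(0)\le CN^de^{-cN^2}z(0)$. Letting $N\to\infty$ proves (3.5).

The same argument for $-w_j$ gives $P_-=0$ a.e. on $\{w\ge0\}$. Thus $P_\pm=w_\pm$, and (2.4) holds for the whole sequence.

Finally, subsequential weak limits $F_\pm$ of $b_j(w_j)_\pm$ satisfy $0\le F_\pm\le\nu^{-1}w_\pm I$ and $F_+-F_-=F$. This gives (2.5). $\square$

We turn to the nonlinear equation. By (H3), a solution of (2.1) satisfies
$$\partial_tu=\operatorname{div}\big(a(t,x,u)\nabla u+e(t,x,u)u\big),\qquad e(t,x,r)=\int_0^1(\operatorname{div}_xa)(t,x,\theta r)\,d\theta, \tag{3.7}$$
and $e$ is bounded. The local estimates of De Giorgi, Nash and Moser (see [3]) therefore give, for cylinders $Q'\Subset Q$,
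$$\|u\|_{C^{\gamma'}(Q')}+\|\nabla u\|_{L^2(Q')}\le C(Q',Q,d,\nu,K)\,\|u\|_{L^1(Q)}, \tag{3.8}$$
for some $\gamma'>0$. We use (3.8) only for the unscaled equation.

If $u$ and $v$ are solutions, then $w=u-v$ is an adjoint solution for the coefficient
$$b_{u,v}=\int_0^1a\big(t,x,v+\theta(u-v)\big)\,d\theta,\qquad\text{since }\ b_{u,v}\,w=A(t,x,u)-A(t,x,v).$$

**Lemma 3.2.** *If $u,v$ solve (2.1) in $\mathcal O$, then $(u-v)_\pm$ are adjoint subsolutions for $b_{u,v}$.*

*For $0\le u_0\in L^1_\varrho$, the Cauchy problem for (2.1) has a unique solution, and it depends measurably on $(u_0,\omega)$. Any two such solutions satisfy*
$$\int(u-v)_+(t)\,\varrho_R\le e^{Ct/R^2}\int(u_0-v_0)_+\,\varrho_R\qquad(R>0). \tag{3.9}$$
*Probability densities remain probability densities. The same statements hold for (1.1), by scaling.*

**Proof.** We use the standard approximation of the sign function, as is done in [5] for scalar time-dependent diffusion. Let $w=u-v$ and $G=\operatorname{div}(b_{u,v}w)$, so that $\partial_tw=\operatorname{div}G$. By (H3),
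$$|G-a(t,x,u)\nabla w|\le CK(1+|\nabla v|)|w|.$$
Test the equation with $\psi\sigma_\delta(w)$, where $0\le\psi\in C_c^\infty(\mathcal O)$ and $\sigma_\delta(r)=\min(r_+/\delta,1)$. The term containing $\sigma'_\delta$ satisfies
$$-\int\psi\,\sigma_\delta'(w)\,G\cdot\nabla w\le CK\int_{\{0<w<\delta\}}\psi\,(1+|\nabla v|)|\nabla w|\longrightarrow0\quad\text{as }\delta\to0.$$
Hence $\partial_tw_+\le\operatorname{div}(1_{\{w>0\}}G)$. Since
$$1_{\{w>0\}}G=\operatorname{div}\big[A(t,x,\max(u,v))-A(t,x,v)\big]=\operatorname{div}(b_{u,v}w_+),$$
the first assertion follows.

Because $|D^2\varrho_R|\le CR^{-2}\varrho_R$, testing with cutoffs of $\varrho_R$ gives (3.9), and so uniqueness.

For existence, let first $0\le u_0\in C_c^\infty$. Freeze the argument $u$ of $a$ and $e$ in (3.7) at a bounded continuous function. On a finite time interval, the resulting linear problem has a unique nonnegative energy solution. Its Hölder norm, energy and Gaussian decay are bounded independently of the frozen function [3]. The solution map is thus continuous and compact in the uniform norm, and Schauder's theorem gives a fixed point. General data follow by approximation, using (3.8) and (3.9).

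The set of triples $(u_0,\omega,u)$ with $u$ a solution is Borel, so uniqueness implies measurability. Finally, (3.9) with $v=0$ and $R\to\infty$ bounds the mass. Testing the equation with cutoffs then shows that mass is conserved. $\square$

We shall use the multiparameter ergodic theorem [22] in the following form. If $Y$ is a measurable, stationary, integrable random field and $\mathcal I$ is the invariant $\sigma$-field, then a.s.
$$Y^\varepsilon(t,x):=Y(t/\varepsilon^2,x/\varepsilon)\longrightarrow\mathbb E[Y(0,0)\mid\mathcal I]\quad\text{against }C_c(\mathbb R^{1+d}). \tag{3.10}$$
This follows from the theorem for increasing families of boxes with a corner at the origin.

**Proof of Theorem 2.1(i).** We first construct stationary solutions in law, by time averaging, and then order them. This strategy is familiar from conservative particle systems and from the stochastic Burgers equation [10]. The difficulty is to show that every mean is attained.

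A *stationary law* is a probability measure on $\Omega\times\mathcal U$ with the following properties:

- it is invariant under the joint shifts and has first marginal $\mathbb P$;
- $u$ a.s. solves (2.1) in $\mathbb R^{1+d}$;
- its mean $\mathbb E\,u(0,0)$ is finite.

*Step 1: ordering and uniqueness.* Take two ergodic stationary laws with means $k\ge l$. Given $\omega$, sample $u$ and $v$ from them independently. The triple $(\omega,u,v)$ is stationary, and a.s. $u^\varepsilon\to k$ and $v^\varepsilon\to l$ by (3.10).

Apply Proposition 2.4 with $w_j=u^\varepsilon-v^\varepsilon$ and $z_j=|w_j|$, as Lemma 3.2 allows. It gives $(u^\varepsilon-v^\varepsilon)_-\rightharpoonup0$. Applying (3.10) to $(u-v)_-$, we conclude that $u\ge v$ a.s.

If the two laws coincide, then $u=v$ a.s., so the conditional law of $u$ given $\omega$ is a point mass. Thus every ergodic stationary law is the law of $(\omega,m_k(\omega))$ for a stationary solution $m_k$, which is determined by its mean $k$. Conversely, every integrable stationary solution has an ergodic law.

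Let $\mathcal K$ be the set of attained means. It contains $0$, and by the ordering
$$\mathbb E|m_k(0,0)-m_l(0,0)|=|k-l|\qquad(k,l\in\mathcal K). \tag{3.11}$$
By (3.11) and (3.8), $\mathcal K$ is closed.

*Step 2: every mean is attained.* Fix $k\in\mathcal K$ and $\eta>0$. By (3.8), the supremum of $m_k$ over a unit cylinder has finite expectation. Therefore $m_k\in C([0,\infty);L^1_\varrho)$ a.s.

Let $u$ solve (2.1) with initial datum $m_k(0,\cdot)+\eta$, and put $w=u-m_k$. By (3.9),
$$w\ge0,\qquad \int w(t)\varrho_R\le C\eta R^d\quad(0\le t\le3R^2).$$
By uniqueness, the law of $(\omega,u)$ is invariant under spatial shifts. Taking expectations in the equation for $w$ then gives $\mathbb E\,w(t,0)=\eta$.

Apply (3.4) on $Q_R(2R^2,0)$ and take expectations. With $I_R=(\frac74R^2,\frac94R^2)$, we get
$$\frac1{|I_R|}\int_{I_R}\mathbb E\,w(t,0)^p\,dt\le C_1\eta^p,\qquad C_1=C_1(d,\nu). \tag{3.12}$$

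Let $\Pi_R$ be the law of $(\tau_{s,0}\omega,\,u(\cdot+s,\cdot))$, where $s$ is uniform in $I_R$ and $u$ is replaced by $u(1,\cdot)$ at times $t\le1$. The first marginal of $\Pi_R$ is $\mathbb P$. As $R\to\infty$, the second marginals are tight by (3.8), since $\mathbb E\,u=k+\eta$. Hence a subsequence converges to a law $\Pi$ against all bounded functions that are measurable in $\omega$ and continuous in $u$ (stable convergence, see [15]).

The law $\Pi$ is shift invariant, and the weak form of (2.1) passes to the limit. By (3.8) and lower semicontinuity, $\nabla u\in L^2_{\rm loc}$ $\Pi$-a.s. Under $\Pi$, the variable $W=u(0,0)-m_k(0,0)$ satisfies
$$W\ge0,\qquad \mathbb E\,W=\eta,\qquad \mathbb E\,W^p\le C_1\eta^p,$$
because (3.12) provides uniform integrability.

Since $\mathbb P$ is ergodic, almost all ergodic components of $\Pi$ have first marginal $\mathbb P$ and are stationary laws. Their means are $k+Z\in\mathcal K$, where $Z=\mathbb E[W\mid\mathcal I]$. We have $Z\ge0$, $\mathbb EZ=\eta$ and $\mathbb EZ^p\le C_1\eta^p$. It follows that $0<Z\le C_1^d\eta$ with positive probability. Otherwise,
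$$\mathbb EZ^p>(C_1^d\eta)^{1/d}\,\mathbb EZ=C_1\eta^p.$$

As $\eta$ is arbitrary, each point of $\mathcal K$ is a limit of larger points of $\mathcal K$. A closed subset of $[0,\infty)$ with this property that contains $0$ equals $[0,\infty)$.

*Step 3: differentiability.* Let $k_j>l_j$ both tend to $k$, and put
$$n_j=\frac{m_{k_j}-m_{l_j}}{k_j-l_j},\qquad b_j=b_{m_{k_j},m_{l_j}}.$$
Then $n_j$ is a nonnegative stationary adjoint solution for $b_j$, with mean $1$. Identifying stationary fields with their values at the origin, we have
$$\frac{\bar A(k_j)-\bar A(l_j)}{k_j-l_j}=\mathbb E[b_jn_j]. \tag{3.13}$$

Letting $R\to\infty$ in (3.4) and using the ergodic theorem gives $\mathbb E\,n_j^p\le C$. By (3.11) and (H3), $b_j\to b:=a(\cdot,\cdot,m_k)$ in $L^{d+1}(\Omega)$. Any weak limit point $n$ of $(n_j)$ in $L^p(\Omega)$ therefore defines a nonnegative stationary adjoint solution for $b$, with mean $1$.

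There is only one such field. If $n,n'$ are two of them, apply Proposition 2.4 to $(n-n')^\varepsilon$, with the dominating subsolution $(n+n')^\varepsilon$. By (3.10) we obtain $\mathbb E|n-n'|=0$.

Thus (3.13) converges to $\mathbb E[bn]$, for every choice of $k_j,l_j\to k$. This proves that $\bar A$ is $C^1$, with $\bar A'(k)=\mathbb E[bn]$ between $\nu I$ and $\nu^{-1}I$. $\square$

The next two lemmas identify the limit of $u^\varepsilon$.

**Lemma 3.3.** *Let $0\le v\in L^p_{\rm loc}((0,\infty)\times\mathbb R^d)$ satisfy $\int v(t)=1$ for a.e. $t$. Suppose that, for all $k\ge0$, the functions $z=(v-k)_\pm$ satisfy (3.4) on all cylinders compactly contained in the domain, and that*
$$\partial_t(v-k)_\pm\le D^2:\Big[\pm1_{\{\pm(v-k)>0\}}\big(\bar A(v)-\bar A(k)\big)\Big]. \tag{3.14}$$
*Then $v$ has a version which is bounded and uniformly continuous on $[s,\infty)\times\mathbb R^d$ for each $s>0$.*

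**Proof.** All suprema and infima are essential. We first prove, by De Giorgi's iteration, that
$$\sup_{Q_{R/2}}(v-k)_\pm\le C\langle(v-k)_\pm\rangle_{Q_R}. \tag{3.15}$$
Translate and rescale to $Q_1$, and for $\lambda>0$ set
$$z_i=\big(\pm(v-k)-\lambda(1-2^{-i})\big)_+,\qquad \theta_i=\frac{1+2^{-i}}2,\qquad Y_i=\int_{Q_{\theta_i}}z_i.$$
Each $z_i$ either vanishes or satisfies (3.4). By the inequalities of Hölder and Chebyshev,
$$Y_{i+1}\le\|z_i\|_{L^p(Q_{\theta_{i+1}})}\big|\{z_i>2^{-i-1}\lambda\}\cap Q_{\theta_i}\big|^{\frac1{d+1}}\le C8^i\lambda^{-\frac1{d+1}}Y_i^{1+\frac1{d+1}}.$$
Hence $Y_i\to0$ when $\lambda\ge CY_0$, which proves (3.15). Taking $k=0$ gives $v\le Ct^{-d/2}$.

Now fix $s>0$, and let $S$ bound $v$ for $t\ge s/2$. For $\delta_0\in(0,1)$, let $\kappa$ be the modulus of continuity of $\bar A'$ on $[0,S+1]$, evaluated at $\delta_0$. We shall choose $\delta_0$ so that $\kappa$ is smaller than a constant depending only on $d,\nu$.

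Take a cylinder in $\{t\ge s/2\}$ and rescale it to $Q_1$. Put
$$\alpha=\inf_{Q_1}v,\qquad\beta=\sup_{Q_1}v,\qquad\delta=\min\Big(\delta_0,\frac{\beta-\alpha}2\Big).$$
Suppose that $v\ge(\alpha+\beta)/2$ on at least half of $Q^-=(-\frac34,-\frac12)\times B_{1/2}$. Let $y=\min(v-\alpha,\delta)$ and $b=\bar A'(\alpha)$. By (3.14) with $k=\alpha+\delta$,
$$\partial_ty-b:D^2y\ge D^2:G\quad\text{in }Q_1,\qquad G=\bar A(\alpha+y)-\bar A(\alpha)-by,\qquad |G|\le\kappa\delta.$$
By Plancherel's theorem, the equation $\partial_th-b:D^2h=D^2:(G1_{Q_1})$ has a solution with $\|h\|_{L^2(\mathbb R^{1+d})}\le C\kappa\delta$.

The function $y-h$ is a supersolution of the constant coefficient heat equation in $Q_1$. Its negative part is a subsolution bounded by $|h|$, so $y-h\ge-C\kappa\delta$ in $Q_{15/16}$. Apply the weak Harnack inequality for the heat equation to $y-h+C\kappa\delta$. Since $y=\delta$ on half of $Q^-$, we get, for small $\kappa$,
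$$y-h\ge c_0\delta\quad\text{in }Q_{1/2},\qquad c_0=c_0(d,\nu)\in(0,1).$$
Thus $(v-\alpha-c_0\delta)_-\le|h|$ in $Q_{1/2}$. By (3.15), this negative part is at most $C\kappa\delta\le c_0\delta/2$ in $Q_{1/4}$, again for small $\kappa$.

If instead $v\le(\alpha+\beta)/2$ on at least half of $Q^-$, we argue in the same way with $y=\min(\beta-v,\delta)$ and $b=\bar A'(\beta)$. In both cases,
$$\operatorname{osc}_{Q_{1/4}}v\le\operatorname{osc}_{Q_1}v-\frac{c_0}2\min\Big(\delta_0,\frac12\operatorname{osc}_{Q_1}v\Big).$$
Iteration gives a uniform modulus of continuity for $t\ge s$. $\square$

**Lemma 3.4.** *Problem (2.2) has at most one regular solution.*

**Proof.** Let $v_1,v_2$ be two regular solutions and put $w=v_1-v_2$. Then $w$ is an adjoint solution for $b=\int_0^1\bar A'(v_2+\theta w)\,d\theta$, which is uniformly continuous on $\{t\ge s\}$ for every $s>0$.

Given $f\in C_c^\infty((0,\infty)\times\mathbb R^d)$, solve $L\varphi=-f$ with $\varphi=0$ for large $t$. By (3.1) and scaling, this defines $\varphi$ for all $t>0$, and $\varphi\in W^{1,2}_q$ on $\{t>s\}$ for each $s>0$. On such a set, $w$ is bounded and continuous in time with values in $L^1\cap L^\infty$. By density we may use $\varphi$ as a test function, and for small $s$ we obtain
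$$\iint wf=\int w(s,x)\varphi(s,x)\,dx.$$
By (3.2), the functions $\varphi(s,\cdot)$ are bounded and Hölder continuous uniformly in $s>0$. Both $v_i(s)$ tend narrowly to $\mu$, so the right side tends to $0$ as $s\downarrow0$. Hence $w=0$. $\square$

**Proof of Theorem 2.1(ii) and (iii).** Let $\Omega_0$ be a set of full probability on which, for all rational $k\ge0$:

- the $m_k$ are ordered solutions, and $m_k=\inf\{m_l: l\in\mathbb Q,\ l>k\}$;
- (3.10) holds for $m_k$ and for $A(\cdot,\cdot,m_k)$.

The equality in the first item holds a.s. by (3.11) and (3.8). Fix $\omega\in\Omega_0$.

For $\psi\in C_b^2(\mathbb R^d)$, equation (1.1) gives
$$\Big|\int\big(u^\varepsilon(t)-u^\varepsilon(s)\big)\psi\Big|\le C|t-s|\,\|D^2\psi\|_\infty.$$
The initial laws are tight. So along a subsequence, $u^\varepsilon(t)\,dx$ converges narrowly, locally uniformly in $t$, to a continuous curve $v(t)$ of probability measures with $v(0)=\mu$.

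The function $u^\varepsilon$ is a nonnegative adjoint solution for $g^\varepsilon$. By (3.4) we may assume that $u^\varepsilon\rightharpoonup v$ and $g^\varepsilon u^\varepsilon\rightharpoonup F$ in $L^p_{\rm loc}((0,\infty)\times\mathbb R^d)$. Then $\partial_tv=D^2:F$.

For rational $k$, apply Proposition 2.4 with $w_j=u^\varepsilon-m_k^\varepsilon$ and $z_j=|w_j|$. It gives
$$(u^\varepsilon-m_k^\varepsilon)_\pm\rightharpoonup(v-k)_\pm,\qquad |F-\bar A(k)|\le C|v-k|\quad\text{a.e.} \tag{3.16}$$
At almost every point we can let $k\to v(t,x)$ along the rationals. This shows that $F=\bar A(v)$.

By Lemma 3.2, $(u^\varepsilon-m^\varepsilon_k)_\pm$ are adjoint subsolutions. Passing to the limit with (2.5) gives (3.14). Passing to the limit in (3.4), using (3.16) and weak lower semicontinuity, gives (3.4) for $(v-k)_\pm$. Both inequalities extend to real $k\ge0$ by continuity.

By Lemma 3.3, $v$ is a regular solution of (2.2). By Lemma 3.4 it does not depend on the subsequence, so the whole family converges to $\bar u:=v$. Every probability measure is a narrow limit of densities, so this also proves (ii).

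It remains to prove (2.3). Testing with a cutoff shows that a continuous adjoint subsolution satisfies
$$\sup_{|t-t_0|<R^2}\int_{B_R(x_0)}z(t)\le CR^{-2}\int_{Q_{2R}(t_0,x_0)}z. \tag{3.17}$$
Cover $I\times B$ by a grid of cylinders $Q_R(t_0,x_0)$ with $R$ small. For each of them, choose rationals with $0\le l\le\bar u\le k$ on $Q_{2R}(t_0,x_0)$. By uniform continuity, we can arrange that $k-l\le\lambda(R)$, where $\lambda(R)\to0$ as $R\to0$.

On this cylinder, the integrand of (2.3) is at most $|u^\varepsilon-m_k^\varepsilon|+(m_k^\varepsilon-m_l^\varepsilon)$. Apply (3.17) to each of the two terms and use (3.16) and (3.10). The upper limit of the contribution of the cylinder is then at most $CR^d\lambda(R)$.

Each time slice meets $O(R^{-d})$ cylinders. Summing over them and letting $R\to0$ proves (2.3). $\square$

**Remark 3.5.** The constant $K$ in (H3) enters only through the well-posedness and compactness of the unscaled equation. All estimates that are uniform in $\varepsilon$ depend on $d$ and $\nu$ alone.

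**Remark 3.6.** Uniform ellipticity is needed for (3.2), so Theorem 2.1 does not contain the degenerate scalar static results of [14, 20]. We also do not treat a drift term, since the $m_k^\varepsilon$ would then no longer be solutions, and we obtain no rate under mixing assumptions.

We conclude with the invariance principle.

**Proof of Corollary 2.3.** The narrowly continuous curve $u^\varepsilon(t)\,dx$ solves the linear Fokker–Planck equation with the bounded coefficient $g^\varepsilon$. By the superposition principle [13, Theorem 2.6], it is the family of marginals of a solution of the corresponding martingale problem. As in [4, Section 2], this gives a weak solution of (1.2).

The laws of any such solutions are tight, because the initial laws are tight and $g^\varepsilon\le\nu^{-1}I$. Let $\mathbf Q$ be a limit point. By Theorem 2.1, its marginals are $\bar u(t)$.

Fix $s>0$ and a continuous functional $\Gamma$ of the path on $[0,s]$, with $0\le\Gamma\le1$. For $t>s$, define $\pi^\varepsilon(t)$ by
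$$\int\pi^\varepsilon(t)\psi=E\big[\Gamma(X^\varepsilon)\psi(X^\varepsilon_t)\big].$$
Then $0\le\pi^\varepsilon\le u^\varepsilon$, and by Itô's formula $\pi^\varepsilon$ is an adjoint solution for $g^\varepsilon$ on $(s,\infty)\times\mathbb R^d$. Along a subsequence, $\pi^\varepsilon\rightharpoonup\pi$ and $g^\varepsilon\pi^\varepsilon\rightharpoonup\Phi$ in $L^p_{\rm loc}$. Here $\pi$ is the density defined in the same way from $\mathbf Q$.

For rational $\theta\in[0,1]$, apply Proposition 2.4 with $w_j=\pi^\varepsilon-\theta u^\varepsilon$ and $z_j=u^\varepsilon$. Since $g^\varepsilon u^\varepsilon\rightharpoonup\bar A(\bar u)=\bar g\bar u$, we obtain
$$|\Phi-\theta\,\bar g\bar u|\le C|\pi-\theta\bar u|\quad\text{a.e.}$$
Where $\bar u>0$, let $\theta\to\pi/\bar u$. Where $\bar u=0$, both $\pi$ and $\Phi$ vanish. Hence $\Phi=\bar g\pi$.

Passing to the limit in the equation for $\pi^\varepsilon$, we find, for $\psi\in C_c^\infty(\mathbb R^d)$ and $t>s$,
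$$E_{\mathbf Q}\Big[\Gamma\Big(\psi(X_t)-\psi(X_s)-\int_s^t\bar g(r,X_r):D^2\psi(X_r)\,dr\Big)\Big]=0.$$
Thus $\mathbf Q$ solves the martingale problem for $\bar g$ from every time $s>0$. Since $\bar g$ is bounded and paths are continuous, it also solves it from time $0$.

On $[s,\infty)\times\mathbb R^d$, the coefficient $\bar g$ is bounded, uniformly elliptic and uniformly continuous. By the Stroock–Varadhan uniqueness theorem [21, Chapter 7], the marginal $\bar u(s)$ determines the law of $(X_t)_{t\ge s}$. Letting $s\downarrow0$ determines $\mathbf Q$. This proves both uniqueness in law and convergence of the whole family. $\square$
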